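\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\Lat}{\mathsf L}
\newcommand{\Sing}{\mathfrak S}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The singular series of three primes on average:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
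\maketitle

\begin{abstract}
We give a short proof of de la Bret\`eche's asymptotic formula for the sum $R_3(h)$ of the centred singular series of three primes. Poisson summation leads to an additive divisor problem in which any power saving is enough, and Dirichlet's hyperbola method supplies one. Besides the main term $\frac94h(\log h)^2$, the argument yields the terms of order $h\log h$ and $h$.
\end{abstract}

\section{Introduction}

For a set $\mathcal D=\{d_1,\ldots,d_k\}$ of $k$ integers, Hardy and Littlewood \cite{HL23} predict that $\prod_j\Lambda(n+d_j)$ has mean value
$$\Sing(\mathcal D):=\prod_p\Big(1-\frac1p\Big)^{-k}\Big(1-\frac{\nu_p(\mathcal D)}p\Big),$$
where $\nu_p(\mathcal D)$ counts the classes modulo $p$ that meet $\mathcal D$. When $\Lambda$ is replaced by $\Lambda-1$, the predicted mean value becomes
$\Sing_0(\mathcal D):=\sum_{\mathcal J\subset\mathcal D}(-1)^{|\mathcal D\smallsetminus\mathcal J|}\Sing(\mathcal J)$.
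The sums
$$R_k(h):=\sum_{\substack{1\leq d_1,\ldots,d_k\leq h\\ d_j\text{ distinct}}}\Sing_0(\{d_1,\ldots,d_k\})$$
govern the conjectural distribution of primes in short intervals; see \cite{MS04} and, for recent work in this direction, \cite{F26}.

Montgomery and Soundararajan \cite{MS04} found the asymptotic behaviour of $R_k(h)$ for even $k$. In particular, by \cite[eq.~(16)]{MS04},
\begin{equation}\label{R2}
R_2(h)=-h\log h+(2-\gamma-\log 2\pi)h+O(h^{1/2+\varepsilon}).
\end{equation}
For odd $k$ their result is only an upper bound. Kuperberg \cite{K21} proved that $R_3(h)\ll h(\log h)^5$, and Bloom and Kuperberg \cite{BK23} obtained the expected power of $h$ for every odd $k$. De la Bret\`eche \cite[Th\'eor\`eme 1.1]{dlB24} then showed that
\begin{equation}\label{dlB}
R_3(h)=\frac94h(\log h)^2\Big(1+O\Big(\frac{(\log\log h)^{12}}{\log h}\Big)\Big)\qquad(h\geq3).
\end{equation}
His proof, the only one we know of, starts from an expression for $\Sing_0$ in exponential sums and separates seven cases. It also uses an explicit form of Le Boudec's bound \cite{LB18} for the variance of squarefree integers in progressions. Related sums have been studied by Parry \cite{P24}, with a smoother weight, and by U\u gurdo\u gan \cite{U26}, with the two outer shifts fixed.

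We prove the following statement, which contains \eqref{dlB}.

\begin{theorem}\label{main}
There are constants $c_0$, $c_1$ and $c>0$ such that, for $h\geq3$,
$$R_3(h)=\frac94h(\log h)^2+c_1h\log h+c_0h+O\big(h\,\e^{-c\sqrt{\log h}}\big).$$
\end{theorem}

Remark \ref{c1} shows that $c_1=\frac92(\gamma+\log2\pi-1)-6$. Apart from \eqref{R2}, which affects only $c_0$ and $c_1$, the proof uses nothing beyond textbook facts.

Let us describe the method. The sum of $\Sing$ over triples is a combination of weighted counts of lattice points. It has size $h^3$, and we need it to within $o(h)$. In Section~3 we apply Poisson summation to each lattice. The frequencies with a vanishing coordinate account exactly for the large terms. After a Mellin transform, the other frequencies form a Dirichlet series $Z(s,v)$ whose coefficients resemble $\tau(a)\tau(b)\tau(a+b)$, where $\tau$ is the divisor function.

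The gain is that the point of interest, $(0,0)$, lies on the boundary of the domain where $Z$ converges absolutely. Any power saving in the divisor problem therefore continues $Z$ past it. In Section~4 we obtain such a saving, and find that the only possible poles are the lines $s=jv$ with $0\leq j\leq3$. We never evaluate the main terms of the divisor problem. The position of these four lines and one residue, known in advance, determine the constant $\frac94$.

Several ingredients come from earlier work. Gallagher \cite{G76} averaged $\Sing$ by expanding it into congruence conditions. Our variables $g,x_1,x_2,x_3$ and our sum over frequencies are counterparts of those in \cite{K21} and \cite{dlB24}. The use of the hyperbola method together with shortest lattice vectors follows Daniel \cite{D99} and Browning \cite{B11}. In particular, Lemma \ref{lattice} is a weighted variant of \cite[Lemma 1]{B11}; we include its proof.

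\section{Technical lemmas}

We give each point $\bt=(t_1,t_2)$ of the plane a third coordinate $t_3:=-t_1-t_2$, and we put $\|\bt\|:=\max_j|t_j|$. The index $j$ runs over $1,2,3$ unless another range is shown. For $\bx,\br\in\N^3$ we always write
$$m:=x_1x_2x_3,\qquad P:=r_1r_2r_3.$$
The number $\delta\in(0,\frac1{100}]$ will be fixed in Section~4. Implied constants may depend on $\delta$ and on $\varepsilon>0$.

\subsection{Lattice points in polygons}

For $\bd\in\N^3$, let
$$\Lat(\bd):=\{\bn\in\Z^2:\ d_j\mid n_j\ \ (j=1,2,3)\}.$$
This lattice has index $d_1d_2d_3/(d_1,d_2,d_3)$ in $\Z^2$, since at each prime the two strongest conditions are independent and imply the third.

\begin{lemma}\label{lattice}
Let $N\geq1$ and $\br\in\N^3$, and let $\bd$ run over the triples with $r_j\mid d_j$ and $d_j^2\leq2r_jN$. For each $\bd$, let $K_{\bd}\subset[0,2N]^2$ be a convex polygon, defined by strict or weak inequalities. Let $f_{\bd}$ be a $C^1$ function with $|f_{\bd}|+N|\nabla f_{\bd}|\leq1$ on $K_{\bd}$. Then
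$$\sum_{\bd}\bigg|\sum_{\bn\in\Lat(\bd)\cap K_{\bd}}f_{\bd}(\bn)-\frac{(d_1,d_2,d_3)}{d_1d_2d_3}\int_{K_{\bd}}f_{\bd}(\bt)\dd\bt\bigg|\ll N^{7/4+\varepsilon}.$$
\end{lemma}

\begin{proof}
Fix $\bd$. Let $\Delta$ be the index of $\Lat(\bd)$, and $\ell$ the Euclidean length of a shortest nonzero vector. The lattice is a union of rows parallel to this vector. The points of a row are $\ell$ apart, and the rows are $\Delta/\ell\gg\ell$ apart, so $O(1+N/\ell)$ rows meet $K_{\bd}$.

A Riemann sum differs from its integral by at most the step times the total variation. Hence the sum of $f_{\bd}$ along a row is $J/\ell+O(1)$, where $J$ is the integral of $f_{\bd}$ over the corresponding chord of $K_{\bd}$. As the chord moves, $J$ has total variation $O(N)$, because $K_{\bd}$ has perimeter $O(N)$ and $|\nabla f_{\bd}|\leq1/N$. So the sum of $J$ over the rows is $(\ell/\Delta)\int_{K_{\bd}}f_{\bd}+O(N)$. The term indexed by $\bd$ is therefore $O(1+N/\ell)$.

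Each $d_j$ takes at most $\sqrt{2N}$ values, so the $\bd$ with $\ell>N^{3/4}$ contribute $O(N^{7/4})$. We sort the others by their shortest vector $\bn$. A vector with $n_1n_2n_3\neq0$ lies in $O(N^\varepsilon)$ of our lattices, by the divisor bound. A nonzero vector with a vanishing coordinate lies in $O(N^{1/2+\varepsilon})$ of them. The sum of $N/|\bn|$ over $0<|\bn|\leq N^{3/4}$ is $O(N^{7/4})$ for vectors of the first kind and $O(N\log2N)$ for those of the second.
\end{proof}

\subsection{The hyperbola method}

Let $|\Re v|\leq\delta$ and $r,k\in\N$. The map $x\mapsto rn/x$ is an involution of the set of $x$ with $r\mid x\mid n$. Therefore
\begin{equation}\label{hyp}
\tau_r(n):=\sum_{r\mid x\mid n}x^{-v}=\sum_{r\mid d\mid n}\omega_r(d,n),\qquad
\omega_r(d,t):=d^{-v}1_{d^2\leq rt}+\Big(\frac d{rt}\Big)^v1_{d^2<rt}.
\end{equation}
For $t>0$ we put
$$U_r(k,t):=\sum_{k\mid d}\frac{\omega_r(d,t)}d,\qquad
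M_r(k,t):=\frac{\zeta(1+v)}{k^{1+v}}+\frac{\zeta(1-v)}{k^{1-v}}(rt)^{-v}.$$
The two poles at $v=0$ cancel, so $M_r(k,t)$ is an entire function of $v$.

\begin{lemma}\label{divisor}
For $t>0$ we have
\begin{equation}\label{Mbound}
M_r(k,t)\ll(1+|v|)\,k^{-1+\delta}\big(rt+(rt)^{-1}\big)^\delta.
\end{equation}
For $t\geq1$ we have
\begin{equation}\label{Ubound}
U_r(k,t)\ll k^{-1}(rt)^{2\delta},\qquad U_r(k,t)-M_r(k,t)\ll(1+|v|)\,k^{-1/3}t^{-1/5}.
\end{equation}
Finally, for $\br\in\N^3$,
\begin{equation}\label{qsum}
\sum_{q\geq1}\varphi(q)\prod_j[q,r_j]^{-1+\delta}\ll P^{-2/3+2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{Mbound} is clear for $|v|\geq\delta$, and the maximum principle extends it to $|v|<\delta$. The first bound in \eqref{Ubound} follows from $|\omega_r(d,t)|\leq2(rt)^\delta$.

For $X>0$, $\Re z\geq\frac12$ and $z\neq1$, we have \cite[Theorem 1.12]{MV07}
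$$\sum_{n\leq X}n^{-z}=\zeta(z)+\frac{X^{1-z}}{1-z}+O\big(|z|X^{-\Re z}\big),$$
and the same holds with $n<X$. Apply this to the two halves of $U_r(k,t)$, with $X=\sqrt{rt}/k$ and $z=1\pm v$. The middle terms contribute $\mp(rt)^{-v/2}/(kv)$ and cancel. Thus $U_r-M_r\ll(1+|v|)(rt)^{-(1-\delta)/2}$, and this persists at $v=0$ by continuity. We also know that $U_r-M_r\ll(1+|v|)k^{-1+\delta}(rt)^{2\delta}$. The geometric mean of these two bounds gives \eqref{Ubound}.

Since $\varphi(q)\leq\prod_j[q,r_j]^{1/3}$, H\"older's inequality bounds the sum in \eqref{qsum} by
$$\prod_j\Big(\sum_{q\geq1}[q,r_j]^{-2+3\delta}\Big)^{1/3}.$$
The equation $[q,r]=lr$ forces $q=l\,(q,r)$, so it has $O(r^{\delta})$ solutions $q$ for each $l$. This proves \eqref{qsum}.
\end{proof}

\subsection{Euler products}

For $k=2,3$, let
$$\lambda_k(n):=\frac{\mu(n)^2}n\prod_{p\mid n}\Big(1-\frac1p\Big)^{-k}\prod_{p\nmid n}\Big(1-\frac1p\Big)^{-k}\Big(1-\frac kp\Big)\ll n^{-1+\varepsilon}.$$
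For $\Re s>0$ and $\Re u_j>0$, we define $w_s$ and $W$ by
\begin{equation}\label{defw}
\sum_{g\geq1}\frac{\mu(g)\lambda_3(gm)}{g^s}=\frac{w_s(m)}{m\,\zeta(1+s)},\qquad
W(s;u_1,u_2,u_3):=\sum_{\bx\in\N^3}\frac{w_s(m)}{\prod_jx_j^{1+u_j}}.
\end{equation}

\begin{lemma}\label{euler}
The function $w_s(m)$ extends holomorphically to $\Re s\geq-\frac1{10}$, where it is $O(m^\varepsilon)$. In this half-plane there are holomorphic functions $\beta_s(\br)\ll P^\varepsilon$ such that
\begin{equation}\label{beta}
w_s(m)=\sum_{\br:\ r_j\mid x_j}\beta_s(\br),\qquad\sum_{\br\in\N^3}P^{-3/5}\sup_s|\beta_s(\br)|<\infty.
\end{equation}
Moreover,
\begin{equation}\label{WB}
W(s;u_1,u_2,u_3)=\mathcal B(s;u_1,u_2,u_3)\prod_j\zeta(1+u_j),
\end{equation}
where $\mathcal B$ is holomorphic and bounded for $\Re s,\Re u_j>-\frac1{10}$, and $\mathcal B(0;0,0,0)=1$.
\end{lemma}

\begin{proof}
We have $w_s(m)=\mu(m)^2\prod_{p\nmid m}a_p\prod_{p\mid m}b_p$, with
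\begin{align*}
b_p&:=(1-1/p)^{-3}(1-p^{-1-s})^{-1}=1+O(p^{-9/10}),\\
a_p&:=(1-3/p-p^{-1-s})\,b_p=1+O(p^{-9/5}).
\end{align*}
This gives the first assertion. By M\"obius inversion, the identity in \eqref{beta} holds when $\beta_s(\br)$ is the product over $p$ of the coefficient of $\prod_jX_j^{v_p(r_j)}$ in
$$\big(a_p+b_p(X_1+X_2+X_3)\big)(1-X_1)(1-X_2)(1-X_3).$$
The constant term of this polynomial is $a_p$, its linear coefficients are $b_p-a_p\ll p^{-9/10}$, and the others are $O(1)$. Hence $\beta_s(\br)\ll P^\varepsilon$, and the series in \eqref{beta} is at most $\prod_p(1+O(p^{-6/5}))$. Now \eqref{WB} holds with $\mathcal B:=\sum_{\br}\beta_s(\br)\prod_jr_j^{-1-u_j}$. At the origin, each Euler factor of $\mathcal B$ is $(a_p+3b_p/p)(1-1/p)^3=1$.
\end{proof}

\section{First count: Poisson summation}

\subsection{A single lattice}

For $y>0$, let $\rho(y):=\{y\}(1-\{y\})/y$, where $\{y\}$ is the fractional part. Then $0\leq1-\rho(y)\leq\min(1,y)$, and we have the familiar identities
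\begin{equation}\label{fejer}
\sum_{l\in\Z}(y-|l|)_+=y^2+y\rho(y),\qquad\sum_{l\neq0}\Big(\frac{\sin\pi ly}{\pi l}\Big)^2=y\rho(y).
\end{equation}
A star on a sum over $\bn$ means that $n_1n_2n_3\neq0$. When $x_1,x_2,x_3$ are pairwise coprime and $H>0$, we put
\begin{equation}\label{kappa}
\kappa_{\bx}(H):=2-\sum_j\rho\Big(\frac{Hx_j}m\Big)+\frac{m^2}H\sideset{}{^*}\sum_{\bn\in\Lat(\bx)}\prod_j\frac{\sin(\pi n_jH/m)}{\pi n_j}.
\end{equation}
The series converges absolutely.

\begin{lemma}\label{poisson}
For such $\bx$ and $H$,
$$\sideset{}{^*}\sum_{\bn\in\Lat(\bx)}(H-\|\bn\|)_+=\frac{H^3}m-\frac{H^2}m\sum_jx_j\Big(1-\rho\Big(\frac H{x_j}\Big)\Big)+H\kappa_{\bx}(H).$$
\end{lemma}

\begin{proof}
Poisson's formula for $\Lat(\bx)$ reads
\begin{equation}\label{poi}
\sum_{\bn\in\Lat(\bx)}(H-\|\bn\|)_+=m^2\sum_{\bn\in\Lat(\bx)}\prod_j\frac{\sin(\pi n_jH/m)}{\pi n_j},
\end{equation}
where a factor with $n_j=0$ stands for $H/m$. To verify it, let $A_j(t)$ count the multiples of $m/x_j$ in $(t-\frac H2,t+\frac H2]$. We compute $\int_0^mA_1A_2A_3\dd t$ in two ways.

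First, it is the sum of $(H-\max_jk_j+\min_jk_j)_+$ over the triples with $k_j\in(m/x_j)\Z$, taken modulo a common translation by $m\Z$. By the Chinese remainder theorem, $\bn=(k_2-k_3,k_3-k_1)$ then runs exactly once through $\Lat(\bx)$. This gives the left side of \eqref{poi}. Second, $A_j$ has Fourier series
$$x_j\sum_{x_j\mid n}\frac{\sin(\pi nH/m)}{\pi n}\,\e^{2\pi int/m}.$$
Integrating the product of the three Fej\'er means and passing to the limit gives the right side, which converges absolutely.

Now use \eqref{fejer}. On the left of \eqref{poi}, the line $n_j=0$ contributes $H^2x_j/m+H\rho(Hx_j/m)$. When we add the three lines we must subtract $2H$, since each contains the origin. On the right, the origin contributes $H^3/m$, and the rest of the line $n_j=0$ contributes $(H^2x_j/m)\rho(H/x_j)$. The lemma follows.
\end{proof}

\subsection{An exact formula for $R_3(h)$}

The left side in Lemma \ref{poisson} vanishes when $H\leq\max_jx_j$. Hence
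\begin{equation}\label{small}
|\kappa_{\bx}(H)|\leq2H^2/m\qquad(H\leq\max_jx_j).
\end{equation}
From now on, sums over $\bx$ are restricted to squarefree $m$. By \eqref{small}, the series
$$F(h,u):=\sum_{g,\bx}\mu(g)\lambda_3(gm)\,m^{-u}\kappa_{\bx}(h/g)$$
converges absolutely and locally uniformly for $h>0$ and $\Re u>-1$. It is thus continuous in $h$ and holomorphic in $u$. Only $u=0$ matters for $R_3(h)$, but taking $u>0$ will let us exchange the sums over $\bx$ and $\bn$.

\begin{lemma}\label{exact}
For every integer $h\geq1$, we have $R_3(h)=hF(h,0)+6R_2(h)-2h$.
\end{lemma}

\begin{proof}
Let $S_k$ be the sum $R_k(h)$ with $\Sing$ in place of $\Sing_0$. Then
\begin{equation}\label{RS}
R_2(h)=S_2-h(h-1),\qquad R_3(h)=S_3-3(h-2)S_2+2h(h-1)(h-2).
\end{equation}
We have $\Sing(\{0,n\})=\sum_{d\mid n}\lambda_2(d)$ and $\sum_d\lambda_2(d)/d=1$, so \eqref{fejer} gives
\begin{equation}\label{S2}
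S_2=h^2-h\sum_{d\geq1}\lambda_2(d)\big(1-\rho(h/d)\big).
\end{equation}

Let $\mathcal D=\{d_1,d_2,d_3\}$ and $\bn=(d_2-d_3,d_3-d_1)$. Then $\nu_p(\mathcal D)=3-\sum_j1_{p\mid n_j}+1_{p\mid(n_1,n_2)}$. Expanding the Euler product, we get
$$\Sing(\mathcal D)=\sum_{g,\bx:\ \bn\in g\Lat(\bx)}\mu(g)\lambda_3(gm).$$
Each $\bn$ comes from $(h-\|\bn\|)_+$ triples in $[1,h]^3$. Lemma \ref{poisson}, with $H=h/g$, therefore yields
$$S_3=\sum_{g,\bx}\mu(g)\lambda_3(gm)\bigg\{\frac{h^3}{g^2m}-\frac{h^2}{gm}\sum_jx_j\Big(1-\rho\Big(\frac h{gx_j}\Big)\Big)\bigg\}+hF(h,0).$$
Each term in braces is $O(h^3/g^2m)$, so we may sum them separately. Comparing Euler factors gives
$$\sum_{g,\bx}\frac{\mu(g)\lambda_3(gm)}{g^2m}=1,\qquad\sum_{g,\bx:\ gx_1=d}\frac{\mu(g)\lambda_3(gm)}{gx_2x_3}=\lambda_2(d).$$
Indeed, the first identity amounts to $1-3/p+3/p^2-1/p^3=(1-1/p)^3$. The second amounts to $1-3/p+2/p^2=(1-1/p)(1-2/p)$ for $p\nmid d$, and to $1/p-1/p^2=(1-1/p)/p$ for $p\mid d$.

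With \eqref{S2} we obtain $S_3=h^3+3h(S_2-h^2)+hF(h,0)$. It remains to insert this in \eqref{RS}.
\end{proof}

\subsection{The Mellin transform}

For $t_1,t_2>0$ and $\Re s>-1$, let
\begin{equation}\label{Omega}
\begin{split}
\Omega_s(\bt)&:=\frac{1+s}s\cdot\frac{(t_1+t_2)^{1+s}-t_1^{1+s}-t_2^{1+s}}{t_1t_2(t_1+t_2)}\\
&\phantom{:}=\frac{(1+s)^2}{t_1+t_2}\int_0^1\!\!\int_0^1(\alpha_1t_1+\alpha_2t_2)^{s-1}\dd\alpha_1\dd\alpha_2.
\end{split}
\end{equation}
This function is holomorphic in $s$ and homogeneous of degree $s-2$ in $\bt$. The series mentioned in the introduction is
$$Z(s,v):=\sum_{n_1,n_2\geq1}\Omega_s(\bn)\sum_{\bx:\ x_j\mid n_j}\frac{w_s(m)}{m^v}.$$
Here $m\leq\|\bn\|^3$ and $|\Omega_s(\bn)|\leq3\,|1+1/s|\,\|\bn\|^{\Re s}/(n_1n_2)$. By the divisor bound, $Z$ converges absolutely and is holomorphic in the domain
\begin{equation}\label{domain}
-\tfrac1{10}<\Re s<3\min(0,\Re v).
\end{equation}
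It is bounded when $(\Re s,\Re v)$ stays in a compact set satisfying \eqref{domain}. We also put
$$\chi(s):=\frac{3(2\pi)^s\,\Gamma(1-s)\cos(\pi s/2)}{\pi^2(1+s)^2}.$$

\begin{lemma}\label{mellin}
Let $0<u<\frac1{10}$. The integral in
$$\Psi_u(s):=\zeta(1+s)\int_0^\infty F(h,u)h^{-s-1}\dd h$$
converges absolutely for $0<\Re s<1$. The function $\Psi_u(s)-2W(0;u,u,u)/s$ extends holomorphically to $-u<\Re s<1$. For $-u<\Re s<0$, we have
\begin{equation}\label{dual}
\Psi_u(s)=\chi(s)Z(s,s+u)-\frac{6\zeta(s)}{s(s+1)}W(s;u,s+u,s+u).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\bn$ in \eqref{kappa} have six possible patterns of signs. After summation over $\bx$, these contribute equally by symmetry, so it is enough to consider $n_1,n_2\geq1$. Let $-u<\sigma<0$. Bounding the first two sines by $1$, we find
$$\int_0^\infty\frac{m^2}H\prod_j\Big|\frac{\sin(\pi n_jH/m)}{\pi n_j}\Big|\,\frac{\mathrm dH}{H^{1+\sigma}}\ll_\sigma m^{1-\sigma}\frac{\|\bn\|^\sigma}{n_1n_2}.$$
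Also $\int_0^\infty\rho(Hx_j/m)H^{-\sigma-1}\dd H\ll_\sigma m^{-\sigma}$. For $0<\varepsilon<u+\sigma$, the divisor bound now gives
\begin{equation}\label{absconv}
\sum_{\bx}m^{-1-u+\varepsilon}\int_0^\infty|\kappa_{\bx}(H)-2|\,\frac{\mathrm dH}{H^{1+\sigma}}<\infty.
\end{equation}
Consider the expression
\begin{equation}\label{bridge}
\frac2sW(s;u,u,u)+\sum_{\bx}\frac{w_s(m)}{m^{1+u}}\int_0^\infty\big(\kappa_{\bx}(H)-2\cdot1_{H>1}\big)\frac{\mathrm dH}{H^{1+s}}.
\end{equation}
Its second term converges absolutely and is holomorphic for $-u<\Re s<1$. This follows from \eqref{small} for $H\leq1$ and from \eqref{absconv} for $H>1$.

When $\Re s>0$, we have $2/s=\int_1^\infty2H^{-s-1}\dd H$. So \eqref{bridge} equals
$$\sum_{\bx}\frac{w_s(m)}{m^{1+u}}\int_0^\infty\kappa_{\bx}(H)\frac{\mathrm dH}{H^{1+s}}.$$
Expand $w_s(m)$ by \eqref{defw} and put $h=gH$. Since $\lambda_3(gm)\ll(gm)^{-1+\varepsilon}$, everything converges absolutely, and the result is $\Psi_u(s)$. Thus \eqref{bridge} is the required continuation.

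When $\Re s<0$, we have $2/s=-\int_0^12H^{-s-1}\dd H$. So \eqref{bridge} equals the same sum with $\kappa_{\bx}-2$ in place of $\kappa_{\bx}$. We insert \eqref{kappa} and integrate term by term, as the bounds above allow. For this we use $4\sin a\sin b\sin(a+b)=\sin2a+\sin2b-\sin2(a+b)$ and the classical formulae
$$\int_0^\infty\frac{\sin y}{y^{2+s}}\dd y=-\frac{\Gamma(1-s)\cos(\pi s/2)}{s(s+1)},\qquad\int_0^\infty\frac{\rho(y)}{y^{1+s}}\dd y=\frac{2\zeta(s)}{s(s+1)},$$
valid for $-1<\Re s<0$. (The second is \cite[eq.~(2.1.6)]{T86} after an integration by parts.) The term of \eqref{kappa} indexed by $\bn$, with $n_1,n_2\geq1$, has transform $\frac16\chi(s)m^{1-s}\Omega_s(\bn)$. The function $\rho(Hx_j/m)$ has transform $2(m/x_j)^{-s}\zeta(s)/(s^2+s)$. Summing gives \eqref{dual}.
\end{proof}

\section{Second count: the divisor sum}

In this section $|\Re s|<\delta$, $|\Re v|<\delta$ and $T:=2+|s|+|v|$. The points $\bn$ and $\bt$ lie in the open first quadrant, and $t_*:=\min(t_1,t_2)$.

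\subsection{Comparison with an integral}

We first record the bounds
\begin{equation}\label{Obound}
|\Omega_s(\bt)|+t_*|\nabla\Omega_s(\bt)|\ll T^3\|\bt\|^{\Re s-2}\big(\|\bt\|/t_*\big)^{2\delta}.
\end{equation}
To prove them, we may assume that $t_1+t_2=1$ and $t_1\leq t_2$. In the integral \eqref{Omega}, the number $y=\alpha_1t_1+\alpha_2t_2$ is then at most $1$, and
$$|y^{s-1}|\leq y^{-1-\delta}\leq(\alpha_1t_1)^{-2\delta}(\alpha_2/2)^{-1+\delta}.$$
Differentiation in $t_i$ multiplies the integrand by $(s-1)\alpha_i/y\ll T/t_i$. This gives \eqref{Obound}.

For $\br\in\N^3$ and $N\geq1$, let
\begin{gather*}
Z_{\br}(N):=\sum_{N\leq\|\bn\|<2N}\Omega_s(\bn)\prod_j\tau_{r_j}(|n_j|),\qquad
I_{\br}(N):=\int_{N\leq\|\bt\|<2N}\Omega_s(\bt)D_{\br}(\bt)\dd\bt,\\
\text{where}\quad D_{\br}(\bt):=\sum_{q\geq1}\varphi(q)\prod_jM_{r_j}\big([q,r_j],|t_j|\big).
\end{gather*}
By \eqref{Mbound}, \eqref{qsum} and \eqref{Obound}, these functions are holomorphic in $(s,v)$. We write $X\lesssim Y$ if $X\ll T^C(NP)^{C\delta}Y$ for some absolute constant $C$, independent of $\delta$.

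\begin{lemma}\label{block}
We have $Z_{\br}(N)-I_{\br}(N)\lesssim\min(P^{-2/3},N^{-1/8})$.
\end{lemma}

\begin{proof}
By \eqref{Obound} and the divisor bound, each term of $Z_{\br}(N)$ is $\lesssim N^{-2}$. A nonzero term has $r_j\mid n_j$ for all $j$. Keeping the conditions for the two largest $r_j$, we see that there are $O(N^2P^{-2/3})$ such terms. By \eqref{Mbound}, \eqref{qsum} and \eqref{Obound}, the integrand of $I_{\br}(N)$ is $\lesssim N^{-2}P^{-2/3}(N/t_*)^{3\delta}$. So $Z_{\br}(N)$ and $I_{\br}(N)$ are both $\lesssim P^{-2/3}$.

The same bounds show that the region $t_*<N^{7/8}$ contributes $\lesssim N^{-1/8}$ to each of them. There remains the polygon $K$ defined by $t_*\geq N^{7/8}$ and $N\leq t_1+t_2<2N$. By \eqref{hyp}, its contribution to $Z_{\br}(N)$ is
$$\sum_{\bd:\ r_j\mid d_j}\ \sum_{\bn\in\Lat(\bd)\cap K}\Omega_s(\bn)\prod_j\omega_{r_j}(d_j,|n_j|).$$
Only the $\bd$ with $d_j^2\leq2r_jN$ occur. Multiplying out the product gives eight terms. Each is a smooth function $f$ restricted to a convex polygon inside $K$, on which $|f|+N|\nabla f|\lesssim N^{-15/8}$ by \eqref{Obound}. We apply Lemma \ref{lattice} and write $(d_1,d_2,d_3)=\sum_{q\mid d_1,d_2,d_3}\varphi(q)$. Up to an error $\lesssim N^{7/4-15/8}=N^{-1/8}$, the last display equals
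$$\int_K\Omega_s(\bt)\sum_{q\geq1}\varphi(q)\prod_jU_{r_j}\big([q,r_j],|t_j|\big)\dd\bt.$$
Finally we replace the three factors $U_{r_j}$ by $M_{r_j}$, one at a time. By \eqref{Mbound} and \eqref{Ubound}, the cost is
$$\lesssim N^{-7/40}\sum_{q\geq1}q^{-4/3+2\delta}\ll N^{-1/8}.$$
What is left is the contribution of $K$ to $I_{\br}(N)$.
\end{proof}

\subsection{Continuation of $Z(s,v)$}

\begin{lemma}\label{cont}
There is an $\eta\in(0,\frac1{100})$ such that
$$Y(s,v):=s(v-s)(2v-s)(3v-s)\,Z(s,v)$$
extends holomorphically to $|\Re s|,|\Re v|<\eta$. In this domain, $Y(s,v)\ll T^{13/4}$ whenever $|v-s|\leq1$.
\end{lemma}

\begin{proof}
The minimum in Lemma \ref{block} is at most $P^{-5/8}N^{-1/128}$, and $\frac58>\frac35$. By \eqref{beta}, we can therefore fix $\delta$ so small that
$$E(s,v):=\sum_{\br}\beta_s(\br)\sum_{N=1,2,4,\ldots}\big(Z_{\br}(N)-I_{\br}(N)\big)$$
is holomorphic and $\ll T^{O(1)}$ for $|\Re s|,|\Re v|<\delta$.

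For $v\neq0$, multiplying out the factors $M_{r_j}$ gives $D_{\br}=\sum_{j=0}^3D_{\br,j}$, where $D_{\br,j}$ is homogeneous of degree $-jv$ in $\bt$. Suppose that $(s,v)$ also satisfies \eqref{domain}. Then $Z=\sum_{\br}\beta_s(\br)\sum_NZ_{\br}(N)$, by \eqref{beta} and absolute convergence. To sum the integrals $I_{\br}(N)$, put $\bt=y\,(\alpha,1-\alpha)$ and use $\int_1^\infty y^{s-jv-1}\dd y=1/(jv-s)$. We obtain
\begin{gather*}
Z(s,v)=E(s,v)+\sum_{j=0}^3\frac{C_j(s,v)}{jv-s},\\
C_j(s,v):=\sum_{\br}\beta_s(\br)\int_0^1(\Omega_sD_{\br,j})(\alpha,1-\alpha)\dd\alpha.
\end{gather*}
The functions $v\zeta(1\pm v)$ are holomorphic and $O(T^2)$. So \eqref{qsum} and \eqref{Obound} give
$$v^3(\Omega_sD_{\br,j})(\alpha,1-\alpha)\ll T^{9}P^{-2/3+3\delta}\min(\alpha,1-\alpha)^{-3\delta}.$$
By \eqref{beta}, each $v^3C_j$ is holomorphic and $\ll T^{O(1)}$ for $|\Re s|,|\Re v|<\delta$. The same is then true of $v^3Y$.

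When $\Re s<0$, the function $Z$ is holomorphic near $(s,0)$. So $v^3Y$ and its first two derivatives in $v$ vanish at $(s,0)$ for these $s$, and hence for all $s$. Thus $Y$ itself is holomorphic. By the maximum principle near $v=0$, it satisfies $Y\ll T^C$ for some constant $C>0$.

It remains to lower the exponent. Let $\eta<\delta/4$, and fix $(s,v)$ with $|\Re s|,|\Re v|<\eta$ and $|v-s|\leq1$. The function $z\mapsto\e^{(z-s)^2}Y(z,v)$ is $O(T^C)$ in the strip $-4\eta\leq\Re z\leq\delta/2$. On the left edge it is $O_\eta(T^3)$. Indeed, $Z(z,v)$ is bounded there by absolute convergence, and
$$z(v-z)(2v-z)(3v-z)\ll T^3(1+|z-s|)^4.$$
The three lines theorem gives $Y(s,v)\ll_\eta T^{3+10C\eta/\delta}$. We choose $\eta$ so that $10C\eta/\delta\leq\frac14$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

For $|\Re s|<\eta/2$ and $|u|<\eta/2$, put
\begin{align*}
G_1(s,u)&:=\chi(s)Y(s,s+u),\\
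G_2(s,u)&:=-\frac{2\zeta(s)}{s+1}\,u(s+u)^2\,W(s;u,s+u,s+u).
\end{align*}
By Lemmas \ref{cont} and \ref{euler}, both functions are holomorphic, and $G_2(0,0)=1$. Stirling's formula and the convexity bound for $\zeta$ give, for $|s|\geq1$,
$$\chi(s)\ll|s|^{-3/2+\eta},\qquad\zeta(s)\ll|s|^{1/2+\eta},\qquad\zeta(1+s+u)\ll|s|^\eta.$$
Hence
\begin{equation}\label{growth}
G_1(s,u),\ G_2(s,u)\ll(1+|s|)^{9/5}.
\end{equation}

Let $0<u<\eta/2$. By \eqref{dual} and analytic continuation in $s$,
$$\Psi_u(s)=\frac1{su}\bigg(\frac{G_1(s,u)}{(s+2u)(2s+3u)}+\frac{3G_2(s,u)}{(s+u)^2}\bigg)\qquad(-u<\Re s<\eta/2).$$
By Lemma \ref{mellin}, the residue at $s=0$ is $2W(0;u,u,u)=2G_2(0,u)/u^3$. Thus $\frac16G_1(0,u)+3G_2(0,u)=2G_2(0,u)$, which gives
\begin{equation}\label{residue}
G_1(0,u)=-6G_2(0,u),\qquad G_1(0,0)=-6.
\end{equation}

By \eqref{growth}, we may apply Mellin inversion on the line $\Re s=\eta/4$. For every $h>0$, it gives
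\begin{equation}\label{inversion}
uF(h,u)=\frac1{2\pi i}\int_{(\eta/4)}\bigg(\frac{G_1(s,u)}{(s+2u)(2s+3u)}+\frac{3G_2(s,u)}{(s+u)^2}\bigg)\frac{h^s\dd s}{s\zeta(1+s)}.
\end{equation}
Both sides are holomorphic in the disc $|u|<\eta/10$, so they agree there. Differentiating at $u=0$, we get
\begin{equation}\label{final}
F(h,0)=\frac1{2\pi i}\int_{(\eta/4)}\frac{G(s)}{s\zeta(1+s)}\,\frac{h^s}{s^3}\dd s,
\end{equation}
where
$$G(s):=-\tfrac74G_1(s,0)-6G_2(s,0)+\tfrac12s\,\partial_u(G_1+6G_2)(s,0).$$
The function $G$ is holomorphic for $|\Re s|<\eta/2$. It is $O((1+|s|)^{14/5})$ there, by \eqref{growth} and Cauchy's inequality. By \eqref{residue},
$$G(0)=\tfrac{21}2-6=\tfrac92.$$

Write $t=\Im s$. By the classical zero-free region \cite[Theorems 6.6 and 6.7]{MV07}, there is a $c'\in(0,\eta/4)$ such that $1/\zeta(1+s)$ is holomorphic and $O(\log(|t|+4))$ for $\Re s\geq-c'/\log(|t|+4)$. Move the contour in \eqref{final} to the boundary of this region. The new integral is
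$$\ll\int_0^\infty\frac{\log(t+4)}{(t+4)^{6/5}}\,h^{-c'/\log(t+4)}\dd t\ll\e^{-c\sqrt{\log h}}\qquad(h\geq3),$$
as one sees by splitting at $t=\e^{\sqrt{\log h}}$. The only pole crossed is the triple pole at $s=0$. Its residue is a quadratic polynomial in $\log h$ with leading coefficient $\frac12G(0)=\frac94$.

Lemma \ref{exact} and \eqref{R2} now give Theorem \ref{main} for integers $h$. The general case follows, since replacing $h$ by $\lfloor h\rfloor$ leaves $R_3(h)$ unchanged and alters the main terms by $O((\log h)^2)$.\qed

\begin{rem}\label{c1}
The same formulae give $c_1$. At $u=0$, the integral in \eqref{inversion} vanishes for every $h>0$, so $G_1(s,0)=-6G_2(s,0)$. Together with \eqref{residue}, this shows that $G(s)=\frac92G_2(s,0)+O(|s|^2)$ near $0$. The Euler product in the proof of Lemma \ref{euler} gives
$$\mathcal B(s;0,s,s)=\prod_p\Big(1-\frac{(1-p^{-s})^2}{(p-1)^2}\Big)=1+O(|s|^2).$$
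Therefore
$$\frac{G(s)}{s\zeta(1+s)}=-\frac{9\zeta(s)\,s\zeta(1+s)}{s+1}+O(|s|^2)=\frac92\big(1+(\gamma+\log2\pi-1)s\big)+O(|s|^2).$$
Adding the contribution of $6R_2(h)$, we find $c_1=\frac92(\gamma+\log2\pi-1)-6$.
\end{rem}

\end{document}
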